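\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\PRT}{\mathsf{PRT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\upto}{\upharpoonright}
\DeclareMathOperator{\capa}{cap}

\title{The strength of packed Ramsey's theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

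\begin{abstract}
The packed Ramsey's theorem of Erd\H os and Galvin produces sets that receive few colors and are dense infinitely often. Flood proved that it is equivalent to Ramsey's theorem in every exponent other than $2$, and asked what happens for pairs.

We show that for pairs the two theorems are equivalent over $\WKL$ but not over $\RCA$. The packed theorem lies strictly between $\RT^2_2$ and $\RT^2_2+\WKL$, and both separations hold in $\omega$-models. The main ingredient is a preservation theorem for $\RT^2_2$ concerning the Hausdorff dimension of $\Pi^0_1$ classes. We also show that for every $n\geq2$, some computable instance of exponent $n$ has no $\Pi^0_n$ solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $[X]^n$ be the collection of subsets of $X$ with $n$ elements. A set $H$ is \emph{homogeneous} for a coloring $f:[\N]^n\to\{1,\dots,k\}$ if $f$ is constant on $[H]^n$, and $\RT^n_k$ states that every such $f$ has an infinite homogeneous set. The relation $w\to(m)^n_k$ holds if every $k$-coloring of $[\{1,\dots,w\}]^n$ has a homogeneous set of size $m$.

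Ramsey's theorem says nothing about the density of a homogeneous set. Erd\H os and Galvin obtained a density bound by allowing a few more colors.

\begin{defn}
A set $A\subseteq\N$ is \emph{packed} for $\phi:\N\to\N$ if $|A\cap\{1,\dots,w\}|\geq\phi(w)$ for infinitely many $w$. It is \emph{semi-homogeneous} for a coloring $f$ of $[\N]^n$ if $f$ takes at most $2^{n-1}$ values on $[A]^n$.
\end{defn}

\begin{theorem}[Erd\H os and Galvin \cite{EG}]\label{thm.EG}
Suppose that $w\to(\phi(w))^n_{k+1}$ for all $w$. Then every $f:[\N]^n\to\{1,\dots,k\}$ has a semi-homogeneous set that is packed for $\phi$.
\end{theorem}

Following Flood \cite{flood}, we call this statement $\PRT^n_k$. It is trivial unless $k>2^{n-1}$. We study it in the setting of reverse mathematics, for which we refer to \cite{simpson}. The base system is $\RCA$. The system $\WKL$ adds that infinite binary trees have paths, and the weaker $\WWKL$ adds this only for trees of positive measure. An \emph{order function} is a nondecreasing unbounded function from $\N$ to $\N$.

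Flood proved that the nontrivial cases of $\PRT^n_k$ are equivalent to $\RT^n_k$ when $n\neq2$. For pairs, he proved that $\PRT^2_{k+1}$ implies $\RT^2_k$ and that $\PRT^2_k$ does not imply $\ACA$. He asked whether $\RT^2_2$ implies $\PRT^2_3$, whether $\PRT^2_3$ implies $\WKL$, and whether the conservation theorems for $\RT^2_2$ extend to $\PRT^2_k$ \cite[Questions 8.3--8.5]{flood}. To our knowledge these questions have remained open. Our main theorem answers them.

\begin{theorem}\label{thm.main}
\leavevmode
\begin{enumerate}
\item $\WKL$ proves that for all $k\geq2$, $\RT^2_k$ implies $\PRT^2_k$.
\item There is an $\omega$-model of $\RCA+(\forall k)\PRT^2_k$ in which $\WWKL$ fails.
\item There is an $\omega$-model of $\WWKL+(\forall k)\RT^2_k$ in which $\PRT^2_k$ fails for every $k\geq3$.
\end{enumerate}
\end{theorem}

Thus $2$ is the one exponent in which the packed theorem is stronger than Ramsey's theorem.

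Flood also proved that computable instances of $\PRT^n_k$ have $\Delta^0_{n+1}$ solutions and, for $n\geq2$, need not have $\Sigma^0_n$ solutions. Jockusch \cite{J72} had shown that computable instances of $\RT^n_k$ have $\Pi^0_n$ solutions, and Flood asked if the same is true of $\PRT^n_k$ \cite[Question 8.1]{flood}. It is not, however slowly $\phi$ grows.

\begin{theorem}\label{thm.pin}
Let $n\geq2$ and let $\phi$ be a computable order function. There is a computable $f:[\N]^n\to\{1,\dots,2^{n-1}+1\}$ such that no $\Pi^0_n$ set is semi-homogeneous for $f$ and packed for $\phi$.
\end{theorem}

\subsection{Earlier methods}
Most of the work goes into part (3) of Theorem \ref{thm.main}. By part (1), the model cannot satisfy $\WKL$, so the usual arguments that draw reservoirs from a Scott ideal are not available. The closest earlier results are Liu's theorems that $\RT^2_2$ does not imply $\WKL$ \cite{liu12} and that it avoids constant-bound traces of a closed set \cite{liu15}. However, we will see that $\PRT^2_k$ also avoids such traces. We therefore need a different preservation property. We use the property that a certain countable set of reals is not contained in a $\Pi^0_1$ class of Hausdorff dimension $0$.

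Several ideas in the proof come from elsewhere. Combining many failed searches into one forcing condition is due to Liu. Our use of large c.e.\ classes and partition regularity follows Monin and Patey \cite{MP}. The filter of ``ample'' families plays the part of the idempotent ultrafilter in the Galvin--Glazer proof of Hindman's theorem (see \cite{HS}). The measure-theoretic step is in the spirit of Bergelson's intersectivity lemma \cite{berg}. For related work on subsets of dense sets, see \cite{HLL}.

\subsection{Outline}
Section \ref{sect.wkl} proves part (1) of Theorem \ref{thm.main}, and Section \ref{sect.avoid} proves part (2). Section \ref{sect.tools} develops the combinatorial objects used in Section \ref{sect.preserve} to prove the preservation theorem. In Section \ref{sect.lower} we construct hard instances, and deduce part (3) and Theorem \ref{thm.pin}. Sections \ref{sect.summary} and \ref{sect.questions} collect the consequences and the remaining questions.

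\section{A proof of $\PRT^2_k$ from $\RT^2_k$ and $\WKL$}\label{sect.wkl}

In this section we argue in $\RCA$. Fix $k\geq2$ and $f:[\N]^2\to\{1,\dots,k\}$. Let $\phi_k(w)$ be the largest $m$ such that $w\to(m)^2_{k+1}$. By the finite Ramsey theorem, $\phi_k$ is an order function. It bounds every $\phi$ allowed in $\PRT^2_k$, so it suffices to find a semi-homogeneous set that is packed for $\phi_k$.

\begin{defn}
A \emph{block} is a finite $f$-homogeneous set $Y$ with $|Y|\geq2$ and $|Y|\geq\phi_k(\max Y)$. A finite set $J$ is \emph{$p$-large} if every coloring of the points of $J$ with $p$ colors is constant on some block $Y\subseteq J$.
\end{defn}

A union of infinitely many blocks is packed for $\phi_k$. The next lemma is a finite form of the largeness lemmas of Erd\H os and Galvin; compare \cite[Section 2.1]{flood}.

\begin{lemma}\label{lemma.large}
For all $m$ and all $p\geq1$ there is a $w$ such that $(m,w]$ is $p$-large. If a $pq$-large set is split into $q$ pieces, then some piece is $p$-large.
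\end{lemma}
\begin{proof}
Take $w$ with $\phi_k(w)>m+p$, and let $\chi$ be a $p$-coloring of $(m,w]$. Give a pair $\{x,y\}\subseteq[1,w]$ the color $f(x,y)$ if $x,y>m$ and $\chi(x)=\chi(y)$, and the color $k+1$ otherwise. Let $Y$ be homogeneous of size $\phi_k(w)$. Two points of $Y$ above $m$ have the same $\chi$-color, so the color of $Y$ is not $k+1$. Hence $Y\subseteq(m,w]$ is a block on which $\chi$ is constant.

For the second claim, suppose that each piece has a $p$-coloring that is constant on no block. Together these give a $pq$-coloring that is constant on no block.
\end{proof}

One application of $\RT^2_2$ now reduces the problem to choosing blocks that are homogeneous for a bounded number of colorings. We color by the parity of a first difference, a familiar device in the study of continuous pair colorings \cite{GKKS}.

\begin{lemma}[$\RCA+\RT^2_2$]\label{lemma.parity}
There are an infinite set $H$, finite sets $J_1<J_2<\cdots$, and numbers $m_n$ with the following properties.
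\begin{enumerate}
\item If $n<t$ and $x\in J_n$, then $f(x,y)$ has the same value $g_t(x)$ for all $y\in J_t$.
\item For each $n$, there are at most $m_n$ functions $g_t\upto J_n$ with $t\in H$ and $t>n$.
\item $J_n$ is $k^{nm_n}$-large.
\end{enumerate}
Here $H$ is any infinite homogeneous set for a certain $f$-computable $2$-coloring of pairs, and the other objects are computable from $f$.
\end{lemma}
\begin{proof}
We first build finite sets $J^0_1<J^1_1<J^0_2<J^1_2<\cdots$. At stage $n$, let $a$ be the largest number in the sets built so far (initially $0$), and let $r=k^a$. By Lemma \ref{lemma.large}, choose $a=u_0<\dots<u_{r+1}$ so that each $(u_l,u_{l+1}]$ is $r\cdot k^{nk^{u_l}}$-large. Split this interval according to the function $f(\cdot,y)\upto[1,a]$, and keep a $k^{nk^{u_l}}$-large piece.

Two of these $r+1$ pieces belong to the same function. Call that function $g_n$ and those pieces $J^0_n<J^1_n$. If $J^i_n\subseteq(u_l,u_{l+1}]$, put $m^i_n=k^{u_l}$. Note that the union of the sets preceding $J^i_n$ has at most $m^i_n$ colorings with $k$ colors.

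For $t<t'$, find the first of the sets $J^0_1,J^1_1,\dots,J^1_{t-1}$ on which $g_t$ and $g_{t'}$ differ, and color $\{t,t'\}$ by its superscript. Use the color $0$ if there is no such set. Let $H$ be infinite and homogeneous with color $i$, and put $J_n=J^{1-i}_n$ and $m_n=m^{1-i}_n$.

Properties (1) and (3) are immediate. Suppose that $t,t'\in H$ are above $n$, and that $g_t$ and $g_{t'}$ agree on all the sets preceding $J^{1-i}_n$. Then they agree on $J^{1-i}_n$, since otherwise $\{t,t'\}$ would have color $1-i$. This gives (2).
\end{proof}

\begin{lemma}[$\RCA+\RT^2_k$]\label{lemma.finish}
Let $H'\subseteq H$ be infinite, and let $(Y_n)_{n\in H'}$ be a sequence of blocks $Y_n\subseteq J_n$ such that $g_t$ is constant on $Y_n$ whenever $n<t$ are in $H'$. Then $f$ has a semi-homogeneous set that is packed for $\phi_k$.
\end{lemma}
\begin{proof}
Color $n<t$ in $H'$ by the pair consisting of the color of $[Y_n]^2$ and the value of $g_t$ on $Y_n$. Two applications of $\RT^2_k$ give an infinite homogeneous $I\subseteq H'$. On $\bigcup_{n\in I}Y_n$, the coloring $f$ takes one value within blocks and one value between blocks.
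\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(1)]
Consider the finite sequences $(Y_1,\dots,Y_N)$ of blocks $Y_n\subseteq J_n$ such that $g_t$ is constant on $Y_n$ whenever $t\in H$ and $n<t\leq N$. These form a bounded tree, which is infinite by Lemma \ref{lemma.parity}(2) and (3). In $\WKL$ this tree has a path, and we apply Lemma \ref{lemma.finish} with $H'=H$.
\end{proof}

\section{Avoiding constant-bound traces}\label{sect.avoid}

The last proof chose a block in every $J_n$, but Lemma \ref{lemma.finish} needs only infinitely many blocks. We now show that these can be found without weak K\"onig's lemma.

A \emph{$c$-trace} of a closed set $C\subseteq2^\N$ is a sequence $(D_e)$, where $D_e$ is a set of at most $c$ strings of length $e$, one of which has an extension in $C$. Say that $Z$ \emph{traces} $C$ if for some $c$ it computes canonical indices for a $c$-trace of $C$.

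\begin{theorem}[Liu \cite{liu15}]\label{thm.liu}
If $Z$ does not trace the closed set $C$, then every $Z$-computable $2$-coloring of pairs has an infinite homogeneous set $H$ such that $Z\oplus H$ does not trace $C$.
\end{theorem}

\begin{lemma}\label{lemma.list}
Suppose that $Z$ does not trace $C$. Let $H\leq_TZ$ be infinite, let $(\Sigma_n)$ be a $Z$-computable sequence of nonempty finite sets, and let $\gamma\in\prod_n\Sigma_n$ be arbitrary. Then there are an infinite $H'\subseteq H$ and a sequence $T=(T_n)_{n\in H'}$ such that $\gamma(n)\in T_n\subseteq\Sigma_n$, $|T_n|\leq n$, and $Z\oplus T$ does not trace $C$.
\end{lemma}
\begin{proof}
A \emph{list} is a finite sequence of pairs $(n,T_n)$ with $n\in H$ increasing, $T_n\subseteq\Sigma_n$, and $|T_n|\leq n$. Let $\bar h$ be a tuple of elements of $\prod_n\Sigma_n$. An extension of a list \emph{follows} $\bar h$ if each new $T_n$ contains $h(n)$ for every $h$ in $\bar h$.

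A condition is a pair $(\sigma,P)$, where $\sigma$ is a list with $\gamma(n)\in T_n$ at all of its entries, and $P$ is a nonempty $\Pi^{0,Z}_1$ class of tuples of some fixed length. A condition $(\tau,P')$ extends $(\sigma,P)$ if $\tau$ extends $\sigma$ and every tuple of $P'$ has a subtuple in $P$ that this extension follows. This relation is transitive.

Suppose that $\tau$ extends $\sigma$ and follows $(\bar h,\gamma)$ for some $\bar h\in P$. Then $\tau$ is the list of an extension of $(\sigma,P)$: shrink $P$ to the tuples that are followed. In particular, we can always add an entry by taking $n$ large.

Fix a functional $\Phi$ and a number $c$. For a set $D$ of at most $c$ strings of length $e$, let $R(e,D)$ be the following statement: for all $\bar h\in P$ and $\gamma'\in\prod_n\Sigma_n$, some extension $\tau$ of $\sigma$ follows $(\bar h,\gamma')$ and has $\Phi^{Z\oplus\tau}(e)=D$. By compactness, $R$ is $\Sigma^{0,Z}_1$.

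Suppose that for every $e$ there is a $D$ with $R(e,D)$. Then $Z$ computes such a $D_e$ for each $e$, so some $D_e$ contains no initial segment of a member of $C$. Applying $R(e,D_e)$ with $\gamma'=\gamma$, we extend the condition to force $\Phi^{Z\oplus T}(e)=D_e$.

Otherwise, there is an $e$ such that $R(e,D)$ fails for all of the finitely many $D$. Let $P'$ consist of the tuples obtained by concatenating one counterexample $(\bar h,\gamma')$ for each $D$. This is a nonempty $\Pi^{0,Z}_1$ class, and $(\sigma,P')$ forces that $\Phi^{Z\oplus T}(e)$ is none of the sets $D$.

In both cases $\Phi^{Z\oplus T}$ is not a $c$-trace of $C$. Meeting these requirements in turn gives $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(2)]
Let $C$ be the class of reals each of whose initial segments $\tau$ has prefix-free complexity at least $|\tau|-d$, where $d$ is chosen so that $C$ has positive measure. This is a $\Pi^0_1$ class, and each of its members traces it. No computable set traces it, since the strings in a computable $c$-trace have complexity $O(\log e)$.

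Suppose that $Z$ does not trace $C$, and let $f\leq_TZ$ be a $k$-coloring of pairs. Use Theorem \ref{thm.liu} to obtain the set $H$ of Lemma \ref{lemma.parity}. Let $\Sigma_n$ be the set of all families of at most $m_n$ colorings $J_n\to\{1,\dots,k\}$, and let
\[\gamma(n)=\{g_t\upto J_n:t\in H,\ t>n\}.\]
Apply Lemma \ref{lemma.list} relative to $Z\oplus H$. For $n\in H'$, the family $\bigcup T_n$ has at most $nm_n$ members. We can therefore compute a block $Y_n\subseteq J_n$ on which all of them are constant. Finish with Lemma \ref{lemma.finish}, using Theorem \ref{thm.liu} finitely many more times.

This produces a solution $A$ such that $Z\oplus A$ does not trace $C$. Iterating gives an $\omega$-model of $(\forall k)\PRT^2_k$ containing no member of $C$.
\end{proof}

\section{Tools for separating $\PRT^2_k$ from $\RT^2_k$}\label{sect.tools}

We will build homogeneous sets by adding finite sets to a stem, subject to constraints that we call towers. If a search fails in the construction, we will have a tower blocking that search for each real $g$ in some closed set. We will then average these towers over $g$, which produces a taller tower. The purpose of this section is to show that a tower of any height can be obeyed forever.

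\subsection{Capacity and towers}
All measures are taken to be complete. Let $(\Omega,\rho)$ be a probability space whose points have a coordinate $g\in2^\N$. For a binary string $\tau$, we write $[\tau]$ for the event that $g$ extends $\tau$.

\begin{defn}
Fix $\lambda>1$. A \emph{flow} on a measurable set $V\subseteq\Omega$ is a bounded measurable $\psi\geq0$ that vanishes off $V$ and satisfies
\[\int_{[\tau]}\psi\,d\rho\leq\lambda^{|\tau|}\rho[\tau]\qquad\text{for every string }\tau.\]
Its \emph{mass} is $\int\psi\,d\rho$. The \emph{capacity} $\capa_{\rho,\lambda}(V)$ is the supremum of the masses of the flows on $V$.
\end{defn}

Capacity is monotone, vanishes on null sets, and is at least $\rho(V)$.

\begin{defn}
The following notions are defined by recursion. A \emph{shape} is a finite, possibly empty, list of triples $(\delta,\lambda,t)$, where $0<\delta\leq1$ and $\lambda>1$ are rational and $t$ is a previously defined shape.

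A \emph{tower} of shape $s$ has one \emph{component} for each triple $(\delta,\lambda,t)$ of $s$. This component is a Borel probability measure $\rho$ on
\[\Omega_t=2^\N\times\mathcal P(\N)\times\T_t,\]
whose points we write as $(g,X,S)$, such that $\rho(y\in X)\geq\delta$ for every $y\in\N$. Here $\T_t$ is the compact metrizable space of towers of shape $t$, with the weak topology on each component. There is exactly one tower of the empty shape.

A tower \emph{admits} a finite set $E\subseteq\N$ if each component satisfies
\[\capa_{\rho,\lambda}(V_E)>\delta/2,\qquad\text{where }V_E=\{(g,X,S):E\subseteq X\text{ and }S\text{ admits }E\}.\]
\end{defn}

The next lemma shows, among other things, that $V_E$ is open. We use two standard facts from computable analysis; see \cite{GHR}. First, the probability measures on a recursively compact computable metric space again form such a space. Second, $\rho\mapsto\rho(V)$ is lower semicomputable, uniformly in an effectively open set $V$.

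\begin{lemma}\label{lemma.effective}
Each $\T_s$ is an effectively closed subset of a recursively compact space. The set of towers in $\T_s$ that admit $E$ is effectively open, uniformly in $E$.
\end{lemma}
\begin{proof}
Omitting the conditions $\rho(y\in X)\geq\delta$ at all levels gives the ambient space, and admission is defined there in the same way. These conditions are effectively closed. So is the condition that a measure be carried by a given effectively closed set.

By induction on the shape, $V_E$ is effectively open. For each $m$, put
\[
c_m(\tau)=
\begin{cases}
\lambda^m\rho(V_E\cap[\tau])&\text{if }|\tau|=m,\\
\min\{\lambda^{|\tau|}\rho[\tau],\ c_m(\tau0)+c_m(\tau1)\}&\text{if }|\tau|<m.
\end{cases}
\]
A function bounded by $\lambda^m$ automatically satisfies the flow inequalities at strings of length at least $m$. Working down from level $m$, and scaling whenever the first term is the minimum, we see that $c_m(\emptyset)$ is the greatest mass of a flow on $V_E$ bounded by $\lambda^m$. Hence $\capa_{\rho,\lambda}(V_E)=\sup_mc_m(\emptyset)$ is a lower semicomputable function of $\rho$.
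\end{proof}

\begin{lemma}\label{lemma.basic}
\leavevmode
\begin{enumerate}
\item Every tower admits the empty set and all singletons. If it admits $E$, then it admits all subsets of $E$.
\item Given two towers, some tower admits exactly the sets that both admit.
\item Given $Y\subseteq\N$, some tower admits only subsets of $Y$ and subsets of $\N\setminus Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows by induction on the shape, since $V_{\{y\}}$ is the event $y\in X$ and $V_E$ shrinks as $E$ grows. For (2), concatenate the two lists of components. For (3), use one component, with $\delta=1/2$ and empty $t$, in which $X$ is $Y$ or $\N\setminus Y$ with equal probability.
\end{proof}

\subsection{Ample families}

\begin{defn}
Let $\F$ be a filter on $\N$, possibly improper. A family $\A$ of finite sets is \emph{$\F$-ample} if there are $Y\in\F$ and a tower $S$ such that $\A$ contains every subset of $Y$ that $S$ admits. We write $\A/E=\{E':E\cup E'\in\A\}$.
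\end{defn}

Ample families contain the empty set, and they are closed under supersets and finite intersections. The main result of this section is the following.

\begin{theorem}\label{thm.idem}
Let $\U$ be an ultrafilter on $\N$. If $\A$ is $\U$-ample, then so is $\{E:\A/E\text{ is }\U\text{-ample}\}$.
\end{theorem}

The induction will need a limiting direction for each of the random towers inside a given tower. To record these directions, we add a point $*$ to $\N$. Define $\T^*_s$ and $\Omega^*_t$ in the same way as $\T_s$ and $\Omega_t$, with $\N\cup\{*\}$ in place of $\N$ as the set of possible $y$.

There is a map $\pi$ that forgets $*$, and for each $y\in\N$ there is a map $\iota_y$ that makes $*$ a copy of $y$. On sets, $\pi X=X\setminus\{*\}$, while $\iota_yX$ is $X\cup\{*\}$ if $y\in X$ and is $X$ otherwise. On a point $(g,X,S)$, these maps act on the last two coordinates. On a tower, they push each component forward. By induction they are continuous, and $\pi\iota_y$ is the identity.

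For a starred tower or point $z$, put $z^y=\iota_y\pi z$. For $p\in\T^*_s$, let $\F_p$ be the filter generated by the sets $\{y:p^y\in O\}$, where $O$ is a neighborhood of $p$. Thus $p^y\to p$ along $\F_p$.

In the next two lemmas, $p$ is a starred tower with a single component, which we identify with a measure on $\Omega^*_t$. Note that $p^y$ is the law of $\xi^y$ when $\xi$ has law $p$. For an open set $O\subseteq\Omega^*_t$, let $u_O$ be the conditional probability of $O$ given $\pi$. Then $u_O>0$ almost everywhere on $O$.

\begin{lemma}\label{lemma.return}
For every bounded measurable $\psi\geq0$ and every $\eta>0$, the filter $\F_p$ contains the set of $y$ such that
\[\int\psi(\xi)1_O(\xi^y)\,dp(\xi)>\int\psi\,u_O\,dp-\eta.\]
\end{lemma}
\begin{proof}
Write the conditional expectation of $\psi$ given $\pi$ as $\theta\circ\pi$, with $\theta\geq0$ bounded and Borel. Since $\xi^y$ is a function of $\pi\xi$ and $\pi\xi^y=\pi\xi$, the two integrals are equal to
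\[\int(\theta\circ\pi)1_O\,dp^y\qquad\text{and}\qquad\int(\theta\circ\pi)1_O\,dp.\]
If $\theta$ is continuous, then the integrand is lower semicontinuous, and the claim follows from the weak convergence of $p^y$ to $p$. In general, approximate $\theta$ in $L^1(\pi p)$ by nonnegative continuous functions. The error is uniform in $y$ because $\pi p^y=\pi p$.
\end{proof}

The next lemma says that a strict lower bound on capacity survives for an ample family of finite sets.

\begin{lemma}\label{lemma.local}
Let $\lambda>1$ be rational, and let $V\subseteq\Omega^*_t$ satisfy $\capa_{p,\lambda}(V)>c\geq0$. Suppose that each $\xi\in V$ is measurably assigned a tower $S_\xi$, of any shape, and an open set $O_\xi\ni\xi$ from a fixed countable family. Put
\[W_E=\{\xi\in V:S_\xi\text{ admits }E,\text{ and }\xi^y\in O_\xi\text{ for all }y\in E\}.\]
Then $\{E:\capa_{p,\lambda}(W_E)>c\}$ is $\F_p$-ample.
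\end{lemma}
\begin{proof}
Fix a flow $\psi$ on $V$ of mass greater than $c$, bounded by $M$. By setting $\psi$ to $0$ on a set of small measure, we may assume that on $\{\psi>0\}$ only finitely many sets $O_\xi$ and finitely many shapes of $S_\xi$ occur, and that $u_{O_\xi}(\xi)\geq2\delta$ there for some rational $\delta>0$. Choose $n$ with $\lambda^n\geq2M/\delta$.

Partition $\{\psi>0\}$ into finitely many cells according to $g\upto n$, the set $O_\xi$, and the shape of $S_\xi$. Discard the null cells. For each remaining cell $B$, let $\nu_B$ be the probability measure proportional to $\psi1_B\,p$. By Lemma \ref{lemma.return}, $\F_p$ contains
\[Y=\{y:\nu_B(\xi^y\in O_\xi)\geq\delta\text{ for every cell }B\}.\]
Let $\rho_B$ be the law under $\nu_B$ of
\[\big(g\text{ with its first $n$ bits deleted},\ \ \{y:y\notin Y\text{ or }\xi^y\in O_\xi\},\ \ S_\xi\big).\]
The measures $\rho_B$, each with parameters $\delta$ and $\lambda$, are the components of a tower. Suppose that this tower admits $E\subseteq Y$. We show that $\capa_{p,\lambda}(W_E)>c$.

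For each $B$, there is a Borel flow of mass exactly $\delta/2$ for $\rho_B$ on the set $V_E$. Pull it back to a bounded function $\theta_B$ on $B$. This function vanishes off $W_E$ and has $\int\theta_B\,d\nu_B=\delta/2$. If $\sigma$ is the value of $g\upto n$ on $B$, then
\[\int_{[\sigma\tau]}\theta_B\,d\nu_B\leq\lambda^{|\tau|}\nu_B[\sigma\tau]\qquad\text{for every }\tau.\]
Define $\psi'=(2/\delta)\theta_B\psi$ on each $B$, and $\psi'=0$ elsewhere.

The functions $\psi'$ and $\psi$ have the same integral over each cell. So they have the same mass, and $\psi'$ satisfies the flow inequalities at strings of length at most $n$. For $|\sigma|=n$ and any $\tau$, summing over the cells gives
\[\int_{[\sigma\tau]}\psi'\,dp\leq\frac2\delta\lambda^{|\tau|}\int_{[\sigma\tau]}\psi\,dp\leq\frac{2M}\delta\lambda^{|\tau|}p[\sigma\tau]\leq\lambda^{|\sigma\tau|}p[\sigma\tau].\]
Thus $\psi'$ is a flow on $W_E$ of mass greater than $c$.
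\end{proof}

\begin{lemma}\label{lemma.idem}
Let $p\in\T^*_s$, and let $\A$ be the family of sets admitted by $\pi p$. Then $\{E:\A/E\text{ is }\F_p\text{-ample}\}$ is $\F_p$-ample.
\end{lemma}
\begin{proof}
We use induction on the shape. The empty shape is trivial. The filter $\F_p$ contains the corresponding filter for each component of $p$, and ample families are closed under finite intersections. So we may assume that $p$ has one component, with parameters $(\delta,\lambda,t)$.

Fix a countable base for $\T^*_t$. By the inductive hypothesis, each $q\in\T^*_t$ has basic neighborhoods $O$ and $O_E$, and towers $S$ and $S_E$ (one $O_E$ and one $S_E$ for each finite $E$), with the following property.
\begin{quote}
$(\dagger)$ If $S$ admits $E$, $S_E$ admits $E'$, $q^y\in O$ for all $y\in E$, and $q^y\in O_E$ for all $y\in E'$, then $\pi q$ admits $E\cup E'$.
\end{quote}
By Lemma \ref{lemma.effective}, this is a Borel relation between $q$ and the chosen data, which range over a Polish space. By the Jankov--von Neumann theorem \cite[18.1]{kechris}, we may take the data to be universally measurable functions of $q$.

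Let $V$ be the set of $\xi=(g,X,q)\in\Omega^*_t$ with $*\in X$. Then $\capa_{p,\lambda}(V)\geq p(V)\geq\delta$. Apply Lemma \ref{lemma.local} with $c=\delta/2$, assigning to $\xi\in V$ the tower $S(q)$ and the open set
\[2^\N\times\{X':*\in X'\}\times O(q).\]
Note that $\xi^y$ lies in this open set exactly when $y\in X$ and $q^y\in O(q)$. We obtain an ample family of sets $E$ with $\capa_{p,\lambda}(W_E)>\delta/2$. It remains to show that $\A/E$ is ample for each such $E$.

Apply Lemma \ref{lemma.local} again, now to $W_E$, using $S_E(q)$ and $O_E(q)$. We obtain an ample family of sets $E'$ for which the resulting subset $W_{E,E'}$ of $W_E$ has capacity greater than $\delta/2$. If $(g,X,q)\in W_{E,E'}$, then $E\cup E'\subseteq X$, and $\pi q$ admits $E\cup E'$ by $(\dagger)$. In other words, $\pi$ maps $W_{E,E'}$ into $V_{E\cup E'}$.

Since $\pi$ preserves $g$, the conditional expectation given $\pi$ of a flow on $W_{E,E'}$ yields a flow for $\pi p$ on $V_{E\cup E'}$ with the same mass. Hence $\pi p$ admits $E\cup E'$, and $E'\in\A/E$.
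\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.idem}]
Let $Y\in\U$ and $S\in\T_s$ witness that $\A$ is ample. Let $p$ be the limit of $\iota_yS$ along $\U$ in the compact space $\T^*_s$. Then $\pi p=S$ and $\F_p\subseteq\U$. Apply Lemma \ref{lemma.idem}, and restrict both $E$ and $E'$ to subsets of $Y$.
\end{proof}

\section{A preservation theorem for $\RT^2_k$}\label{sect.preserve}

Fix a set $K\subseteq2^\N$ such that the strings with an extension in $K$ form a c.e.\ set.

\begin{defn}
A set $Z$ \emph{compresses} $K$ if $K$ is contained in a $\Pi^{0,Z}_1$ class of Hausdorff dimension $0$.
\end{defn}

We will use Frostman's lemma: a closed subset of $2^\N$ has positive Hausdorff dimension if and only if it carries a probability measure $\mu$ with $\mu[\tau]\leq C2^{-\alpha|\tau|}$ for all $\tau$, for some $C$ and some $\alpha>0$.

\begin{theorem}\label{thm.preserve}
Suppose that $Z$ does not compress $K$. Then every $Z$-computable $f:[\N]^2\to\{1,\dots,k\}$ has an infinite homogeneous set $H$ such that $Z\oplus H$ does not compress $K$.
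\end{theorem}

We fix $Z$ and $f$ as in the theorem until it has been proved.

\subsection{Largeness}
By a \emph{class} of finite sets we mean a $Z$-c.e.\ family of finite sets that is closed under finite supersets. A class is \emph{large} if every tower admits one of its members.

The classes $\mathcal V_n=\{E:E\text{ has an element above }n\}$ are large, because towers admit singletons. Let $\mathfrak L$ be a maximal collection of classes that contains every $\mathcal V_n$ and whose finite intersections are all large. By maximality, $\mathfrak L$ is closed under finite intersections. Moreover, for each class $\E\notin\mathfrak L$ there is a $\W\in\mathfrak L$ such that $\E\cap\W$ is not large.

\begin{lemma}\label{lemma.ultra}
There is a nonprincipal ultrafilter $\U$ with the following property. If $\A$ is $\U$-ample and $\W\in\mathfrak L$, then there is an $E\in\W$ such that $\A/E'$ is $\U$-ample for every $E'\subseteq E$.
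\end{lemma}
\begin{proof}
Call $Y\subseteq\N$ \emph{positive} if for every $\W\in\mathfrak L$, every tower admits a subset of $Y$ that lies in $\W$. Then $\N$ is positive, supersets of positive sets are positive, and finite sets are not positive.

Suppose that $Y_0$ and $Y_1$ are not positive, with witnesses $\W_0,S_0$ and $\W_1,S_1$. By Lemma \ref{lemma.basic}, there is a tower each of whose admitted sets is admitted by both $S_0$ and $S_1$, and is contained in $Y_0$ or disjoint from it. This tower and $\W_0\cap\W_1$ witness that $Y_0\cup Y_1$ is not positive. So the sets that are not positive form a proper ideal, and there is a nonprincipal ultrafilter $\U$ consisting of positive sets.

Given $\A$ and $\W$, Theorem \ref{thm.idem} provides $Y\in\U$ and a tower $S$ such that $\A/E$ is ample whenever $S$ admits $E\subseteq Y$. Since $Y$ is positive, some such $E$ lies in $\W$. The tower $S$ also admits its subsets.
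\end{proof}

\subsection{The construction}
From now on, ample means $\U$-ample.

\begin{defn}
A \emph{condition} is a pair $(\sigma,\A)$, where the \emph{stem} $\sigma$ is a finite set and $\A$ is an ample family of subsets of $(\max\sigma,\infty)$. Its \emph{extensions} are the conditions $(\sigma\cup E,\A')$ with $\A'\subseteq\A/E$.
\end{defn}

Extension is transitive. Since $\emptyset\in\A'$, every later stem has the form $\sigma\cup E$ with $E\in\A$. Conversely, if $\A/E$ is ample, then $\sigma\cup E$ is the stem of an extension: remove from $\A/E$ the sets that do not lie above $\sigma\cup E$. By Lemma \ref{lemma.ultra}, we can always make the stem longer.

Let $Q^G_e$ be the $e$th $\Pi^{0,Z\oplus G}_1$ class. For finite $\sigma$, let $Q_e[\sigma]$ be the clopen set remaining after $\max\sigma$ steps in the enumeration of the complement of $Q^\sigma_e$. We use the convention that these steps query $\sigma$ only up to $\max\sigma$. If $G$ is the union of an unbounded sequence of stems, then $Q^G_e$ is the decreasing intersection of the corresponding sets $Q_e[\sigma]$.

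\begin{lemma}\label{lemma.dense}
For each $e$, every condition $(\sigma,\A)$ has an extension forcing that $K\not\subseteq Q^G_e$ or that $Q^G_e$ has positive Hausdorff dimension.
\end{lemma}
\begin{proof}
For $g\in2^\N$, let $\E_g$ be the family of finite sets $E$ that have a subset $E'$ above $\sigma$ with $g\notin Q_e[\sigma\cup E']$. Put $\E=\bigcup_{g\in K}\E_g$. By our assumption on $K$, the family $\E$ is a class.

\emph{Case 1: $\E\in\mathfrak L$.} By Lemma \ref{lemma.ultra}, there is an $E'$ above $\sigma$ such that $\A/E'$ is ample and $K\not\subseteq Q_e[\sigma\cup E']$. Extend the stem by $E'$.

\emph{Case 2: $\E\notin\mathfrak L$.} Then there are $\W\in\mathfrak L$ and a tower, of shape $s$ say, that admits no member of $\E\cap\W$. Let
\[R=\{(g,S)\in2^\N\times\T_s:S\text{ admits no member of }\E_g\cap\W\}.\]
By Lemma \ref{lemma.effective}, $R$ is recursively compact relative to $Z$. Its projection to $2^\N$ is therefore a $\Pi^{0,Z}_1$ class. This class contains $K$, because $\E_g\subseteq\E$ for $g\in K$.

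Since $Z$ does not compress $K$, the projection carries a probability measure $\mu$ with $\mu[\tau]\leq C2^{-2\alpha|\tau|}$ for some $C$ and some $\alpha>0$. Lift $\mu$ to a probability measure on the compact set $R$, and let $\rho$ be the resulting law of $(g,\N,S)$. Choose a rational $\lambda$ with $1<\lambda\leq2^\alpha$. Then $\rho$ is a tower with the single triple $(1,\lambda,s)$ as its shape.

Let $\A'$ consist of the members of $\A$ that this tower admits. It is ample. By Lemma \ref{lemma.ultra}, choose $E_0\in\W$ with $\A'/E_0$ ample, and extend $(\sigma,\A')$ to a condition with stem $\sigma\cup E_0$. We claim that this condition forces $Q^G_e$ to have dimension at least $\alpha$.

Let $\sigma\cup E$ be any later stem. Then $E\in\A'$, and $E\in\W$ because $E\supseteq E_0$. So there is a flow $\psi$ for $\rho$ on $V_E$ of mass greater than $1/2$. For almost every point $(g,\N,S)$ of $V_E$, we have $(g,S)\in R$ and $S$ admits $E$. It follows that $E\notin\E_g$, and so $g\in Q_e[\sigma\cup E]$. Thus the $g$-marginal $\nu$ of $\psi\rho$ is carried by $Q_e[\sigma\cup E]$, has mass greater than $1/2$, and satisfies
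\[\nu[\tau]\leq\lambda^{|\tau|}\mu[\tau]\leq C2^{-\alpha|\tau|}.\]
By compactness, any cover of $Q^G_e$ by cylinders $[\tau_i]$ covers $Q_e[\sigma\cup E]$ for some later stem. Therefore $\sum_i2^{-\alpha|\tau_i|}>1/(2C)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.preserve}]
For each $x$, let $j(x)$ be the color such that $Y_x=\{y>x:f(x,y)=j(x)\}$ is in $\U$. Choose $X\in\U$ on which $j$ is constant. Start with the empty stem and the family of all finite subsets of $X$.

At stage $e$, first remove from the current family the sets that are not contained in $Y_x$ for every $x$ in the stem. The family remains ample. Then lengthen the stem, and apply Lemma \ref{lemma.dense} for $e$.

The union $G$ of the stems is an infinite subset of $X$, and $Z\oplus G$ does not compress $K$. Each $x\in G$ has $f(x,y)=j(x)$ for all but finitely many $y\in G$. Hence a greedy search computes an infinite homogeneous $H\subseteq G$ from $Z\oplus G$.
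\end{proof}

Adding a random set is much easier.

\begin{lemma}\label{lemma.random}
If $Z$ does not compress $K$, then for almost every $G$, neither does $Z\oplus G$.
\end{lemma}
\begin{proof}
Suppose not. Then for some $e$, the Borel set of $G$ such that $Q^G_e$ contains $K$ and has dimension $0$ has positive measure. Choose a cylinder in which it has relative measure greater than $3/4$, and let $m$ be normalized Lebesgue measure on this cylinder.

The set $Q=\{g:m\{G:g\in Q^G_e\}\geq3/4\}$ is a $\Pi^{0,Z}_1$ class containing $K$, so it carries a Frostman measure $\mu$. By Fubini's theorem, $\int\mu(Q^G_e)\,dm\geq3/4$. But $\mu$ vanishes on sets of dimension $0$, so this integral is at most $1/4$.
\end{proof}

\section{Lower bounds and separations}\label{sect.lower}

Both of our lower bounds use the following lemma. Its coloring by partition types comes from Erd\H os and Galvin, and was used by Flood to derive $\RT^n_k$ from the packed theorem \cite[Section 6]{flood}.

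\begin{lemma}\label{lemma.code}
Let $n\geq2$, and let $I_0<I_1<\cdots$ be a computable partition of $\N$ into finite intervals. Let $\mathcal G$ be a nonempty $\Pi^{0,\emptyset^{(n-1)}}_1$ class of functions $\N\to\{1,2\}$. Then there is a computable $f:[\N]^n\to\{1,\dots,2^{n-1}+1\}$ with the following property. If $A$ is semi-homogeneous for $f$ and $|A\cap I_i|\geq n$ for infinitely many $i$, then some $g\in\mathcal G$ is constant on $A$.
\end{lemma}
\begin{proof}
Write $\mathcal G$ as the set of paths through a $\emptyset^{(n-1)}$-computable tree, and let $(T_y)$ be a $\emptyset^{(n-2)}$-computable approximation to this tree. Let $g_y$ be the leftmost longest string of length at most $y$ whose nonempty initial segments all lie in $T_y$, padded with $1$s. For each $m$, the string $g_y\upto m$ lies in the true tree for all large $y$. So every accumulation point of $(g_y)$ is in $\mathcal G$.

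By the limit lemma, there is a computable $\{1,2\}$-valued $h$ such that
\[g_y(x)=\lim_{z_1}\cdots\lim_{z_{n-2}}h(x,y,z_1,\dots,z_{n-2}).\]
The \emph{type} of an $n$-element set is the sequence of sizes of its nonempty intersections with the intervals. There are $2^{n-1}$ types. Let $f$ color the sets of type $(1,\dots,1)$ by applying $h$ to their increasing enumerations, and give each other type its own new color.

A set $A$ as in the statement realizes every type. Since it is semi-homogeneous, $h$ has a single value $j$ on its subsets of type $(1,\dots,1)$. Taking the limits along $A$, we find that $g_y(x)=j$ whenever $x<y$ are elements of $A$ in different intervals. Any accumulation point of $(g_y)_{y\in A}$ is as required.
\end{proof}

\subsection{An instance whose solutions compress $K$}
We now choose $K$. Let $(Q_e)$ be an effective list of the $\Pi^0_1$ classes. For each $e$, search for a string $\tau$ extending $0^e1$ with $[\tau]\cap Q_e=\emptyset$. If one is found, put $x_e=\tau0^\infty$. Let $K$ be the set of those $x_e$ that are defined.

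The strings with an extension in $K$ form a c.e.\ set. If $K\subseteq Q_e$, then $x_e$ is undefined, and so $[0^e1]\subseteq Q_e$. Therefore $\emptyset$ does not compress $K$. All logarithms below have base $2$.

\begin{lemma}\label{lemma.compress}
There is a computable $f:[\N]^2\to\{1,2,3\}$ with the following property. If $\phi(w)\geq(\log\log w)^6$ for all large $w$, then every set that is semi-homogeneous for $f$ and packed for $\phi$ compresses $K$.
\end{lemma}
\begin{proof}
Let $I_0=\{x:x\leq4\}$, and let $I_i=(2^{2^i},2^{2^{i+1}}]$ for $i\geq1$. Let $v_i$ be the concatenation of the strings $x_e\upto i^2$ for $e<i^2$, using zeros when $x_e$ is undefined. Then $|v_i|=i^4$, and $i\mapsto v_i$ is $\emptyset'$-computable. Since $x_e$ extends $0^{i^2}$ for $e\geq i^2$, we can read off from $v_i$ a set of at most $i^2+1$ strings of length $i^2$ that covers $K$.

Put $b=2i^4+2$ and $m=2^{i+2}+1$. We claim that there are colorings $c_v:I_i\to\{1,2\}$, one for each string $v$ of length $i^4$, such that no $b$-element subset of $I_i$ is homogeneous for $m$ of them. Indeed, independent random colorings fail with probability at most
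\[|I_i|^b\,2^{i^4m}\,2^{-(b-1)m}\leq2^{b2^{i+1}-bm/2}<1.\]
We find such colorings by exhaustive search. Let $g$ agree with $c_{v_i}$ on each $I_i$. Then $g\leq_T\emptyset'$, and we take $f$ from Lemma \ref{lemma.code} with $n=2$ and $\mathcal G=\{g\}$.

Let $A$ be semi-homogeneous and packed. Then $|A\cap I_i|\geq2i^4+2$ for infinitely many $i$. Otherwise we would have $|A\cap\{1,\dots,w\}|=O(i^5)$ for $w\in I_i$, whereas $\phi(w)\geq i^6$. It follows that $g$ is constant on $A$.

For each of these infinitely many $i$, the set $A$ computes the list of strings $v$ such that $c_v$ is constant on $A\cap I_i$. This list contains $v_i$ and has fewer than $m$ entries. It yields a cover of $K$ by at most $m(i^2+1)=2^{o(i^2)}$ cylinders of length $i^2$. The intersection of these clopen covers is a $\Pi^{0,A}_1$ class of Hausdorff dimension $0$ containing $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(3)]
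By Theorem \ref{thm.preserve} and Lemma \ref{lemma.random}, we can build $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$, none of which compresses $K$, with the following closure property. Every finite coloring of pairs and every tree of positive measure that is computable from some $Z_i$ has, respectively, an infinite homogeneous set or a path computable from some $Z_j$. The Turing ideal generated by these sets is an $\omega$-model of $\WWKL+(\forall k)\RT^2_k$.

Fix $k\geq3$. The classical bound $r^{rm}\to(m)^2_r$ shows that $\phi_k(w)$ is at least a positive multiple of $\log w$ for large $w$. So $\phi_k$ and the coloring of Lemma \ref{lemma.compress} form a computable instance of $\PRT^2_k$ all of whose solutions compress $K$. No solution lies in the model.
\end{proof}

\subsection{Instances with no $\Pi^0_n$ solution}

\begin{proof}[Proof of Theorem \ref{thm.pin}]
Put $b_i=2(i+1)+n$. Computably choose $w_1<w_2<\cdots$ with $\phi(w_i)>i+b_0+\dots+b_i$. Let $I_0=\{x:x\leq w_1\}$ and $I_i=(w_i,w_{i+1}]$ for $i\geq1$. Every packed set $A$ has $|A\cap I_i|\geq b_i$ for infinitely many $i$. Otherwise, for all large $i$ and all $w\in I_i$, we would have
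\[|A\cap\{1,\dots,w\}|\leq i+b_0+\dots+b_i<\phi(w).\]

List the $\Pi^0_n$ sets as $A_e=\bigcap_sA_{e,s}$, where the sets $A_{e,s}$ decrease with $s$ and are uniformly $\emptyset^{(n-1)}$-computable. Let $\mathcal G$ be the class of all $g:\N\to\{1,2\}$ such that for all $s$ and all $e\leq i$,
\[|A_{e,s}\cap I_i|\geq b_i\quad\Longrightarrow\quad g\text{ is not constant on }A_{e,s}\cap I_i.\]
This is a $\Pi^{0,\emptyset^{(n-1)}}_1$ class.

To see that $\mathcal G$ is nonempty, fix $i$. For each $e\leq i$, take the smallest set of the form $A_{e,s}\cap I_i$ that has at least $b_i$ elements, if there is one. Since $b_i\geq2(i+1)$, we can choose disjoint pairs of points from these sets, and give the two points of each pair different colors.

Let $f$ be given by Lemma \ref{lemma.code}. Suppose that $A_e$ is packed and semi-homogeneous. Then some $g\in\mathcal G$ is constant on $A_e$. But $|A_e\cap I_i|\geq b_i$ for some $i\geq e$, and $A_e\cap I_i=A_{e,s}\cap I_i$ for large $s$. This contradicts the definition of $\mathcal G$.
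\end{proof}

\section{Summary of results}\label{sect.summary}

Combining Theorem \ref{thm.main} with Flood's reversal gives the following.

\begin{theorem}
Fix a standard $k\geq3$.
\begin{enumerate}
\item Over $\WKL$, $\PRT^2_k$ is equivalent to $\RT^2_2$.
\item Over $\RCA$, the implications
\[\WKL+\RT^2_2\ \Longrightarrow\ \PRT^2_k\ \Longrightarrow\ \RT^2_2\]
hold, and both are strict even in $\omega$-models.
\item Over $\RCA$, $\PRT^2_k$ is incomparable with $\WWKL+\RT^2_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For standard $k\geq2$, the principles $\RT^2_k$ are all equivalent. The implications are Theorem \ref{thm.main}(1) and \cite[Theorem 6.5]{flood}. The separations are Theorem \ref{thm.main}(2) and (3).
\end{proof}

In particular, every conservation theorem for $\WKL+\RT^2_2$ applies to $\PRT^2_k$. The second part of the next corollary relies on Hwang's recent theorem \cite{hwang}, which we quote from \cite{patey}, that $\RCA+\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA+\mathrm B\Sigma^0_2$. Nothing else in this paper depends on that theorem.

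\begin{corollary}
Fix a standard $k\geq3$.
\begin{enumerate}
\item $\RCA+\mathrm I\Sigma^0_2+\PRT^2_k$ is $\Pi^1_1$-conservative over $\RCA+\mathrm I\Sigma^0_2$.
\item $\RCA+\PRT^2_k$ is $\Pi^1_1$-conservative over $\RCA+\mathrm B\Sigma^0_2$, and hence over $\RCA+\RT^2_2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Cholak, Jockusch, and Slaman \cite{CJS} proved that $\WKL+\mathrm I\Sigma^0_2+\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA+\mathrm I\Sigma^0_2$. This gives (1).

For (2), H\'ajek \cite{hajek} proved that $\WKL+\mathrm B\Sigma^0_2$ is $\Pi^1_1$-conservative over $\RCA+\mathrm B\Sigma^0_2$. Yokoyama \cite{yokoyama} proved that if two $\Pi^1_2$ theories are $\Pi^1_1$-conservative extensions of the same $\Pi^1_2$ theory containing $\RCA$, then so is their union. With Hwang's theorem, this shows that $\WKL+\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA+\mathrm B\Sigma^0_2$. Finally, $\RT^2_2$ implies $\mathrm B\Sigma^0_2$ \cite{hirst}.
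\end{proof}

For computable instances, Theorem \ref{thm.pin} and the results of \cite{flood} settle the arithmetical complexity. When $n\geq2$ and $k>2^{n-1}$, there is always a $\Delta^0_{n+1}$ solution, and this bound can be lowered neither to $\Sigma^0_n$ nor to $\Pi^0_n$.

\section{Further questions}\label{sect.questions}

The principles $\PRT^2_k$ for standard $k\geq3$ are equivalent to one another over $\WKL$, and none of our separations distinguishes them.

\begin{question}
Does $\PRT^2_3$ imply $\PRT^2_k$ over $\RCA$ for every standard $k$?
\end{question}

Theorem \ref{thm.pin} holds for every computable order function, but Lemma \ref{lemma.compress} uses a lower bound on the growth of $\phi$. That bound is far below the logarithmic growth allowed in $\PRT^2_k$. We do not know whether it can be removed.

\begin{question}
Is there a computable order function $\phi$ such that, in every $\omega$-model of $\RCA+\RT^2_2$, every $3$-coloring of pairs has a semi-homogeneous set that is packed for $\phi$?
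\end{question}

We have not addressed the purely combinatorial questions in \cite[Section 8]{flood}, which ask how fast $\phi$ may grow in Theorem \ref{thm.EG}.

\end{document}
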